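# On the Quantum Symmetry of Rational Chiral Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the superselection symmetry of every completely rational chiral conformal field theory is carried by a finite dimensional $C^*$-algebra $H$ whose associator is the product of the two iterated coproducts of the unit. The algebra is a unitary coboundary weak Hopf algebra in the sense of Ciamprone, Giannone and Pinzari, who obtained such algebras for the WZW models. Our construction applies to every unitary braided fusion category. A twist turns $H$ into a cocommutative rational Hopf algebra whose $R$-matrix is given by the conformal weights and whose associator is a coboundary. We realize $H$ as the commutant of the observables in a simple field algebra, with covariant fields whose product and exchange relations contain no fusing matrices. Without the $^*$-properties, the result holds for all fusion categories.

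## 1. Introduction

In more than two space-time dimensions the superselection sectors of a quantum field theory are the representations of a compact group [1]. In a chiral theory the statistics is braided and the statistical dimensions need not be integers, so the group must be replaced by something more general. Following Mack and Schomerus [2], Vecsernyés [3] proposed rational Hopf algebras (RHAs). These are finite dimensional quasitriangular quasi-Hopf $^*$-algebras with a possibly non-unital coproduct and an invertible monodromy matrix. He showed that $M_1\oplus M_1\oplus M_2$ is the global symmetry algebra of the chiral Ising model.

It was soon established that every rational theory has a symmetry algebra of this kind, together with covariant fields [4,5,6]. In these constructions the coproduct records only the fusion rules. The fusing matrices are put in separately as an associator $\varphi$, which then enters the relations between the fields. The coassociative weak Hopf algebras of [7,8] avoid $\varphi$, but their counit is not multiplicative and their unit representation has dimension greater than one.

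One can keep a one dimensional unit representation and still dispense with an independent associator. For a non-unital coproduct $\Delta$ put

$$P_L=(\Delta\otimes id)\Delta(\mathbf 1),\qquad P_R=(id\otimes\Delta)\Delta(\mathbf 1).$$

Ciamprone, Giannone and Pinzari [9] require

$$\varphi=P_LP_R,\qquad \varphi^{-1}=P_RP_L. \tag{1.1}$$

The coproduct alone then determines the fusing matrices. Extending the type A case [10] and using Wenzl's work [11], they construct such algebras, with a compatible unitary structure, from $U_q(\mathfrak g)$ for all WZW models. They also treat some pointed categories. This is the closest earlier work; see [12] for a survey. Their construction depends on the quantum group, and to our knowledge no such algebra was known for a general rational model.

We construct one for every unitary braided fusion category (Theorem 1). Cosets, orbifolds and exotic categories such as the double of the Haagerup category are thus all covered. The idea is to give the basis vectors of each representation a conserved "momentum" in a finite field. The polynomial equations behind (1.1) can then be solved on separate sets of momenta that do not interfere.

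Sections 2.1–2.4 state and prove Theorem 1. Section 2.5 obtains (1.1) for all fusion categories by a different method. Section 2.6 shows that (1.1) cannot be improved to coassociativity, and that it fails for every twist of the six dimensional Ising algebra. Section 3 constructs the field algebra, and Section 4 contains a discussion.

## 2. Symmetry algebras with associator determined by the coproduct

### 2.1. Defining properties and main result

Let $\mathcal C$ be a strict unitary braided fusion category. Its simple objects are $a,b,\dots$, its unit is $0$, and we write $XY$ for the product of objects. We denote the braiding by $\varepsilon$, the statistical dimensions by $d_a$ and the statistics phases by $\omega_a$. We use the standard relations [13]

$$\omega_{XY}=\varepsilon_{Y,X}\varepsilon_{X,Y}(\omega_X\otimes\omega_Y),\qquad (1_a\otimes C_a^*)(\varepsilon_{a,a}\otimes 1_{\bar a})(1_a\otimes C_a)=\frac{\omega_a}{d_a}. \tag{2.1}$$

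Here $C_a:0\to a\bar a$ is an isometry, and $\omega$ is extended naturally to all objects. Fix square roots $w_a$ of $\omega_a$ with $w_0=1$ and $w_{\bar a}=w_a$.

We write $\Delta(x)=x^{(1)}\otimes x^{(2)}$, and $\Delta'$ for the opposite coproduct. Inverses of $\varphi$, $R$ and twists are partial inverses between the relevant idempotents.

**Theorem 1.** *For every sufficiently large prime $N\equiv3 \pmod 4$, put $n=N-1$ and*

$$H=M_1\oplus\bigoplus_{a\neq0}M_n .$$

*Let $e_a$ be its minimal central projections, $\epsilon$ the character of $M_1$, and $w=\sum_a w_ae_a$. Then $H$ carries a structure with the following properties.*

1. *$\Delta:H\to H\otimes H$ is a homomorphism with counit $\epsilon$, and $\Delta(x)^*=\Delta'(x^*)$.*
2. *$P_LP_RP_L=P_L$ and $P_RP_LP_R=P_R$. The element $\varphi$ of (1.1) intertwines $(id\otimes\Delta)\Delta$ with $(\Delta\otimes id)\Delta$ and obeys the triangle and pentagon identities.*
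3. *There is a linear $^*$-antiautomorphism $S$ with $x^{(1)}S(x^{(2)})=\epsilon(x)\mathbf 1=S(x^{(1)})x^{(2)}$ and $S(w)=w$.*
4. *There is an $R$-matrix obeying the hexagon identities, with*
$$R^*=R_{21}^{-1},\qquad R_{21}R=\Delta(w^2)(w^{-2}\otimes w^{-2}),\qquad \Omega:=R\,\Delta(w^*)(w\otimes w)\ge0 .$$
5. *The finite dimensional $^*$-representations of $H$, with the scalar product on truncated tensor products given by $\Omega$, form a category unitarily braided equivalent to $\mathcal C$.*
6. *There is a twist $J$ with $J^*J=\Omega$ such that $\Delta_0=J\Delta(\cdot)J^{-1}$ is a cocommutative $^*$-homomorphism. The twisted $R$-matrix and associator are the partial isometries*
$$R_0=\Delta_0(w)(w^*\otimes w^*),\qquad \varphi_0=J_{12}\,(\Delta\otimes id)(J)\,(id\otimes\Delta)(J^{-1})\,J_{23}^{-1}.$$
*If $\mathcal C$ is modular, the twisted algebra is an RHA in the sense of [3].*

In the terminology of [9], properties 1–5 describe a compatible unitary coboundary weak Hopf $C^*$-algebra with antipode of Kac type and ribbon element $w^{-2}$. Property 6 is a statement of Drinfeld–Kohno type [14].

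### 2.2. Reduction to polynomial equations

We first recall the reconstruction procedure [4,6], which needs no unitarity. Choose nonzero spaces $V_a$ of dimensions $n_a=n_{\bar a}$, with $V_0=\mathbf C$, and put

$$V(X)=\bigoplus_a{\rm Hom}(a,X)\otimes V_a,\qquad H=\bigoplus_a{\rm End}\,V_a .$$

An element $x\in H$ acts on $V(X)$ by an operator $x_X$, naturally in $X$. Suppose we are given natural maps

$$G_{X,Y}:V(XY)\to V(X)\otimes V(Y),\qquad F_{X,Y}:V(X)\otimes V(Y)\to V(XY),\qquad FG=1, \tag{2.2}$$

which are identities when $X$ or $Y$ is $0$. It suffices to define such maps, and to check natural identities between them, on simple objects. For a triple $X,Y,Z$ write

$$G^L=(G_{X,Y}\otimes1)G_{XY,Z},\qquad G^R=(1\otimes G_{Y,Z})G_{X,YZ},$$
$$F^L=F_{XY,Z}(F_{X,Y}\otimes1),\qquad F^R=F_{X,YZ}(1\otimes F_{Y,Z}).$$

Let $\Sigma$ reverse the order of tensor factors. The formulas

$$\Delta(x)=G\,x_{XY}F,\qquad \varphi=G^LF^R,\qquad \varphi^{-1}=G^RF^L,\qquad R=\Sigma\, G_{Y,X}V(\varepsilon_{X,Y})F_{X,Y} \tag{2.3}$$

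make $H$ a quasitriangular weak quasi-bialgebra with representation category $\mathcal C$. Its triangle, pentagon and hexagon identities are those of $\mathcal C$, transported by $G$.

Since $P_L=G^LF^L$ and $P_R=G^RF^R$, condition (1.1) is equivalent to

$$F^RG^L=1=F^LG^R. \tag{2.4}$$

This is the weak tensor condition of [9]. It holds automatically if one of the three objects is $0$. The following consequence is known from [9]; we include the proof because we need the formula for $S$.

**Lemma 1.** *If (2.4) holds, then $H$ has property 2, and it has an antiautomorphism $S$ with $x^{(1)}S(x^{(2)})=\epsilon(x)\mathbf 1=S(x^{(1)})x^{(2)}$.*

*Proof.* Property 2 follows from (2.3) and (2.4). Choose ${\rm coev}:0\to a\bar a$ and ${\rm ev}:\bar aa\to0$ obeying the zigzag identity. Put $k_a=G_{a,\bar a}V({\rm coev})\in V_a\otimes V_{\bar a}$ and $k^a=V({\rm ev})F_{\bar a,a}$. Condition (2.4) for the triple $(a,\bar a,a)$ gives $(1\otimes k^a)(k_a\otimes1)=1$. Hence $k_a$ and $k^a$ are mutually inverse square matrices. Define $S$ by

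$$(S(x)\otimes1)k_a=(1\otimes x)k_a,\qquad\text{equivalently}\qquad k^a(1\otimes S(x))=k^a(x\otimes1). \tag{2.5}$$

The two antipode identities now follow from $\Delta(x)k_a=\epsilon(x)k_a$ and $k^a\Delta(x)=\epsilon(x)k^a$. ∎

Inserting $\varphi=P_LP_R$ into the antipode identities gives $S(\varphi_1)\varphi_2S(\varphi_3)=\mathbf 1$, and similarly for $\varphi^{-1}$. So the square identities of [3] hold with $l=r=\mathbf 1$.

Now let $\mathcal C$ be unitary and the $V_a$ Hilbert spaces. We give ${\rm Hom}(a,X)$ the scalar product $\langle T,T'\rangle 1_a=T^*T'$, so that $V$ is a $^*$-functor. Drinfeld's coboundary [14] is the natural unitary

$$\sigma_{X,Y}=\varepsilon_{X,Y}\,w_{XY}^*\,(w_X\otimes w_Y).$$

By (2.1) and the braid relations,

$$\sigma_{X,Y}^*=\sigma_{Y,X},\qquad \sigma_{X,Y,Z}:=\sigma_{YX,Z}(\sigma_{X,Y}\otimes1)=\sigma_{X,ZY}(1\otimes\sigma_{Y,Z})=\sigma_{Z,Y,X}^* .$$

**Lemma 2.** *Let $G$ be natural, equal to the identity when an argument is $0$, and suppose that*

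$$G_{Y,X}^*\Sigma\, G_{X,Y}=V(\sigma_{X,Y}), \tag{2.6}$$
$$(G^L_{Z,Y,X})^*\Sigma\, G^L_{X,Y,Z}=V(\sigma_{X,Y,Z})=(G^R_{Z,Y,X})^*\Sigma\, G^R_{X,Y,Z}. \tag{2.7}$$

*Suppose also that each matrix $k_a$ is a multiple of a unitary. Then $F_{X,Y}:=V(\sigma_{Y,X})G_{Y,X}^*\Sigma$ gives properties 1–5.*

*Proof.* Equation (2.6) gives $FG=1$. Naturality gives

$$F^R_{X,Y,Z}=V(\sigma_{Z,Y,X})(G^L_{Z,Y,X})^*\Sigma,\qquad F^L_{X,Y,Z}=V(\sigma_{Z,Y,X})(G^R_{Z,Y,X})^*\Sigma .$$

So (2.7) gives (2.4), and Lemma 1 applies. By (2.5), $S$ is transposition followed by a unitary conjugation. It therefore commutes with $^*$ and fixes $w$.

From $F_{X,Y}^*=\Sigma G_{Y,X}V(\sigma_{X,Y})$ we get

$$\Delta(x)^*=F^*x^*G^*=\Sigma\, G_{Y,X}\,x^*F_{Y,X}\Sigma=\Delta'(x^*),\qquad \Omega=F^*F .$$

Thus $\Omega\geq 0$, and $G$ is isometric for the scalar product defined by $\Omega$. This proves properties 1 and 5.

Put $\Theta=w_{XY}(w_X^*\otimes w_Y^*)$. Then $\sigma_{X,Y}^*\varepsilon_{X,Y}=\Theta$ and $\varepsilon_{Y,X}\varepsilon_{X,Y}=\Theta^2$. Hence $R=F^*V(\Theta)F$, $R_{21}^{-1}=F^*V(\Theta^*)F$ and $R_{21}R=GV(\Theta^2)F$, which completes property 4. ∎

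We shall need one matrix element of $\sigma$. Choose the isometries $C_a$ so that

$$\bar C_a:=\sigma_{a,\bar a}C_a=\kappa_aC_{\bar a},\qquad \kappa_a=\kappa_{\bar a}=\pm1 .$$

For $a\ne\bar a$ we define $C_{\bar a}$ by this equation with $\kappa_a=1$. For $a=\bar a$ it follows from $\sigma_{a,a}^2=1$. Naturality gives

$$\sigma_{a,\bar a,a}(C_a\otimes1)=1\otimes\bar C_a,\qquad C_a\otimes 1=(1\otimes\varepsilon_{a,\bar a})(\varepsilon_{a,a}\otimes1)(1\otimes C_a).$$

Since $\bar C_a=\omega_a\varepsilon_{a,\bar a}C_a$, it follows from (2.1) that

$$(C_a^*\otimes1)\,\sigma_{a,\bar a,a}(C_a\otimes1)=(C_a^*\otimes1)(1\otimes\bar C_a)=\omega_a\,\frac{\bar\omega_a}{d_a}=\frac1{d_a}. \tag{2.8}$$

As $\sigma_{a,\bar a,a}$ is a selfadjoint unitary, its diagonal matrix element on $1\otimes C_{\bar a}$ is also $1/d_a$.

### 2.3. Solution of the equations

Let $K$ be the field with $N$ elements and $\chi$ its quadratic character, so that $\chi(-1)=-1$. Put $K_0=\{0\}$, and $K_a=K^\times$ for $a\ne0$. Let $V_a$ have the orthonormal basis $|p\rangle$, $p\in K_a$.

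Choose orthonormal bases $T_\mu$ of all the spaces ${\rm Hom}(e,ab)$, and call $\mu$ a *vertex*. Our ansatz is

$$G_{a,b}(T_\mu\otimes|p\rangle)=\sum_{p_1+p_2=p}g_\mu(p_1,p_2)\,|p_1\rangle\otimes|p_2\rangle ,$$

where $g_\mu$ vanishes unless $p_1\in K_a$, $p_2\in K_b$ and $p_1+p_2\in K_e$. There are three kinds of vertices.

- If $a$ or $b$ is $0$, we take $T_\mu=1$ and $g_\mu=1$.
- If $e=0$ and $b=\bar a\neq0$, we call $\mu$ a *cup* and take $T_\mu=C_a$. Assuming $n>d_a$, we set
$$g_\mu(q,-q)=u_a(q):=d_a^{-1/2}e^{i\theta_a\chi(q)},\qquad n\cos2\theta_a=\kappa_ad_a,\qquad\theta_{\bar a}=\theta_a .$$
- If $a,b,e\ne0$, we call $\mu$ *proper*. Its function $g_\mu$ is to be determined.

Note that $u_a(-q)=\overline{u_a(q)}$ and $u_a(q)^2\ne u_a(-q)^2$. Each $k_a$ is a multiple of a unitary, as Lemma 2 requires.

**The equations.** It suffices to check (2.6) and (2.7) for simple objects different from $0$. Both sides of these equations conserve the total momentum $p$. In particular, both sides vanish between the total charge $0$ and any other total charge.

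Between two cups, (2.6) reads $\sum_qu_a(q)^2=\kappa_a$, which holds by the choice of $\theta_a$. Between proper vertices $\mu:e\to ab$ and $\nu:e'\to ba$ it reads

$$\sum_{p_1+p_2=p}g_\mu(p_1,p_2)\,\overline{g_\nu(p_2,p_1)}=A_{\mu\nu}:=\langle T_\nu,\sigma_{a,b}T_\mu\rangle,\qquad p\neq0. \tag{A}$$

Scalar products of morphisms with different sources are understood to be zero. We have $A_{\nu\mu}=\overline{A_{\mu\nu}}$.

For the first equation in (2.7) we use trees $I=(\mu,\nu)$, where $\mu:e\to ab$, $\nu:f\to ec$ and $T_I=(T_\mu\otimes1)T_\nu$. Let $I'=(\mu',\nu')$ be a tree for $(c,b,a)$, with labels $e',f'$. Put

$$B_{II'}=\langle T_{I'},\sigma_{a,b,c}T_I\rangle=\overline{B_{I'I}} .$$

The equation is

$$\sum_{p_1+p_2+p_3=p}g_\mu(p_1,p_2)\,g_\nu(p_1+p_2,p_3)\,\overline{g_{\mu'}(p_3,p_2)\,g_{\nu'}(p_3+p_2,p_1)}=B_{II'}. \tag{2.9}$$

Exchanging $I$ and $I'$ conjugates both sides. The following four cases therefore exhaust the possibilities.

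(i) $\mu$ and $\mu'$ are both cups. Then (2.9) says $|u_a(p)|^2=1/d_a$, by (2.8). This holds.

(ii) $\mu'$ is a cup and $\mu,\nu$ are proper. Then $c=\bar b$, and (2.9) becomes

$$\sum_q g_\mu(p,q)\,g_\nu(p+q,-q)\,u_b(q)=B_{II'},\qquad p\ne0. \tag{B}$$

(iii) $f=f'=0$. Then $\nu,\nu'$ are cups and $\mu,\mu'$ are proper, and (2.9) becomes

$$\sum_{p_1,p_2}g_\mu(p_1,p_2)\,\overline{g_{\mu'}(-p_1-p_2,p_2)}\;u_c(p_1+p_2)\,u_a(p_1)=B_{II'}. \tag{C}$$

(iv) All four vertices are proper and $p\neq0$. We call this case of (2.9) equation (D).

The second equation in (2.7) gives the *mirror* system. It has the same form, with $g_\mu(p_1,p_2)$ replaced by $g_\mu(p_2,p_1)$ and hence $u_a$ by $\overline{u_a}$. Its right hand sides are again Hermitian, and its case (i) holds by the remark after (2.8).

**Slopes.** We shall support each proper $g_\mu$ on a few punctured lines $\{(zq,q):q\in K^\times\}$ with $z\ne0,-1$. To *assign the slope $z$ to $\mu$ with weight $\gamma$* means to put $g_\mu(zq,q)=\gamma(q)$. No slope will be assigned twice.

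Slopes come in *blocks*, each with its own parameters:

$$\text{I}:\ \{t,\ 1/t\},\qquad \text{II}:\ \{t,\ -1-t\},\qquad \text{III}:\ \Big\{s,\ t,\ \frac{1+s}t,\ \frac{1+t}s\Big\}.$$

Blocks of types II′ and III′ consist of the reciprocals of the slopes in II and III. The parameters are taken from the set

$$E=\{t\in K:\chi(t)=\chi(1+t)=1\}.$$

The identity $\sum_t\chi(t(1+t))=-1$ shows that $|E|=(N-3)/4$.

**Lemma 3.** *Fix a finite list of blocks. For all large $N$, the parameters can be chosen in $E$ so that the slopes are defined, distinct and different from $0,-1$, and so that their set $\Lambda$ has these properties:*

*(a) $y,\,1/y\in\Lambda$ only if these two slopes form a block of type I;*

*(b) $y,\,-1-y\in\Lambda$ only if these two slopes form a block of type II;*

*(c) $y,\,z,\,(1+y)/z,\,(1+z)/y\in\Lambda$ only if $(y,z)$ is $(s,t)$ or $(t,s)$ for a block of type III.*

*The same holds for $\Lambda^{-1}$, with II′ and III′ in place of II and III.*

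*Proof.* First regard the parameters as independent indeterminates over $\mathbf Q$. Each slope is a nonconstant function of the parameters of its own block. Hence a relation $yz=1$ or $y+z=-1$ between slopes involves a single block.

By inspection, $yz=1$ occurs only in type I. The relation $y+z=-1$ cannot occur in types I, III or III′, whose slopes are positive at positive arguments. It cannot occur in type II′, whose slopes vanish at $t=\infty$. This proves (a) and (b).

For (c), consider a relation $1+y=zz'$ between slopes. If $z$ lay outside the block of $y$, then $z'$ would have to lie in the block of $z$. The right hand side would then be independent of the parameters of $y$, which is impossible. So all three slopes lie in one block. We go through the types.

- In type I, $zz'$ is a power of $t$ and $1+y$ is not.
- In type II, $1+y$ has degree one and $zz'$ has degree two.
- In type II′, $1+y\to1$ and $zz'\to0$ as $t\to\infty$.
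- In type III′, the numerator of $1+y$ is $1+s$, $1+t$ or $1+s+t$. None of these divides the numerator of a slope.
- In type III, the factor $1+s+t$ excludes $y=(1+s)/t$ and $y=(1+t)/s$.

So in (c) both $y$ and $z$ belong to the pair $\{s,t\}$ of one block of type III. They are different, because $(1+s)/s$ and $(1+t)/t$ are not slopes. The same argument applies to $\Lambda^{-1}$.

There are finitely many relations of the forms considered, including $y=z$, $y=0$ and $y=-1$. Multiply together all denominators and the numerators of all those relations that do not hold identically. The result is a nonzero integer polynomial independent of $N$. For large $N$ it is nonzero modulo $N$ and has degree less than $|E|$. It is therefore nonzero at some point with all coordinates in $E$. ∎

We now list the blocks and their weights. The list depends only on $\mathcal C$, so Lemma 3 applies to it.

**Step 1: equation (A).** A nonzero term has $y=p_1/p_2\in\Lambda$ and $1/y\in\Lambda$. So only blocks of type I contribute. For given $y$ and $p$ there is exactly one pair $(p_1,p_2)$.

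For each ordered pair $(\mu,\nu)$ occurring in (A), take one block of type I. Assign $t$ to $\mu$ with weight $A_{\mu\nu}/2$, and $1/t$ to $\nu$ with weight $1$. This block contributes $A_{\mu\nu}/2$ to the equation for $(\mu,\nu)$. It contributes the conjugate, $A_{\nu\mu}/2$, to the equation for $(\nu,\mu)$. Summing over the blocks gives (A).

**Step 2: equation (D).** With $y=p_1/p_2$ and $z=p_3/p_2$, the four factors in (2.9) have the slopes

$$y,\qquad (1+y)/z,\qquad z,\qquad (1+z)/y .$$

So only blocks of type III contribute. In such a block $1+s+t\neq0$, because $(1+s)/t\ne-1$. Hence $y$, $z$ and $p$ determine the momenta uniquely.

For each ordered pair $(I,I')$ in (D), take one block of type III. Assign $s$, $(1+s)/t$, $t$, $(1+t)/s$ to $\mu,\nu,\mu',\nu'$, with weights $B_{II'}/2,\,1,\,1,\,1$. The term $(y,z)=(s,t)$ contributes $B_{II'}/2$ to the equation for $(I,I')$. The term $(y,z)=(t,s)$ contributes the conjugate to the equation for $(I',I)$. This gives (D).

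**Step 3: equation (B).** In both (B) and (C) the two slopes have the form $y,\,-1-y$. So only blocks of type II contribute, and their contributions add.

For each pair $(\mu,\nu)$ in (B), take two blocks of type II, indexed by $\eta=\pm1$. Put $z=t$ in the block $\eta=1$, and $z=-1-t$ in the block $\eta=-1$. Then $\chi(z)=\chi(1+z)=\eta$. In both blocks assign $-1-z$ to $\nu$ with weight $1$, and $z$ to $\mu$ with weight

$$\gamma(q)=\frac{B_{II'}\,u_b(q)}{u_b(q)^2-u_b(-q)^2}.$$

The functions $\gamma$ and $u_b$ depend only on $\chi(q)$.

The terms with $p/q=z$ have $\chi(q)=\eta\chi(p)$. They contribute to the equation for $(\mu,\nu)$ the amount

$$\sum_{\eta}\gamma(\eta p)\,u_b(\eta p)=B_{II'} .$$

The terms with $p/q=-1-z$ have $\chi(q)=-\eta\chi(p)$. They can occur only in the equation for $(\nu,\mu)$, if there is one. Since $u_{\bar b}=u_b$, they contribute

$$\sum_\eta\gamma(\eta p)\,u_b(-\eta p)=0 .$$

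This gives (B).

**Step 4: equation (C).** Let $B'_{\mu\mu'}$ be the right hand side of (C) minus the contribution of the blocks of Step 3. Both of these are Hermitian in $(\mu,\mu')$, so $B'$ is Hermitian.

For each ordered pair $(\mu,\mu')$ in (C), take two more blocks of type II, indexed by $\zeta\in\{1,i\}$. Assign $-1-t$ to $\mu'$ with weight $\zeta$, and $t$ to $\mu$ with weight

$$\frac{\zeta\,B'_{\mu\mu'}}{4n\,u_a(q)\,u_c(q)} .$$

Since $\chi(t)=\chi(1+t)=1$, each block contributes $B'_{\mu\mu'}/4$ to the equation for $(\mu,\mu')$. It contributes the conjugate to the equation for $(\mu',\mu)$. This gives (C).

The contribution of such a block to any equation (B) is $\zeta^2$ times a number independent of $t\in E$. The two blocks therefore cancel there, and (B) remains valid.

**Step 5: the mirror system.** Repeat Steps 2–4 for the mirror equations, using blocks of types III′ and II′ and using $\overline{u_a}$ in place of $u_a$. By Lemma 3, these blocks do not contribute to (A)–(D), and the earlier blocks do not contribute to the mirror equations.

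All the hypotheses of Lemma 2 are now satisfied. This proves properties 1–5.

### 2.4. The twist to a rational Hopf algebra

For large $n$ and $a,b\ne0$ we have $\dim V(ab)\le n(n-1)/2$. We can therefore choose isometries $G^0_{a,b}:V(ab)\to V_a\otimes V_b$ with

$$\Sigma G^0_{a,b}=G^0_{b,a}V(\sigma_{a,b}). \tag{2.10}$$

For $a\ne b$, choose one of the two isometries freely and let (2.10) define the other. For $a=b$, embed the $\pm1$ eigenspaces of $V(\sigma_{a,a})$ into the symmetric and antisymmetric tensors. If a label is $0$, take the identity.

Apply (2.3) to the pair $(G^{0*},G^0)$. The resulting $\Delta_0$ is a $^*$-homomorphism, and $\varphi_0$ and $R_0$ are partial isometries. By (2.10), $\Delta_0$ is cocommutative and

$$R_0=G^0V(\Theta)G^{0*}=\Delta_0(w)(w^*\otimes w^*).$$

Put $J=G^0F$ and $J^{-1}=GG^{0*}$. Then $\Delta_0=J\Delta(\cdot)J^{-1}$ and $J^*J=\Omega$. Moreover,

$$J_{12}(\Delta\otimes id)(J)=G^{0L}F^L,\qquad (id\otimes\Delta)(J^{-1})J_{23}^{-1}=G^R(G^{0R})^* .$$

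By (2.4), the product of these two elements is $G^{0L}(G^{0R})^*=\varphi_0$.

The usual twisting formulas [14,3] preserve the antipode and square identities. They keep the same $S$ and give $l=J_1S(J_2)$ and $r=S((J^{-1})_1)(J^{-1})_2$. The monodromy matrix of the twisted algebra is that of $\mathcal C$ [5], so it is invertible when $\mathcal C$ is modular. This completes the proof of Theorem 1. ∎

### 2.5. Arbitrary fusion categories

If the $^*$-properties are not required, there is a shorter construction with explicit dimensions. It starts from the bimodule functor of [8] and its separable Frobenius structure [15]. The new step is to cut the unit representation down to one dimension.

**Theorem 2.** *Every fusion category over $\mathbf C$, with fusion coefficients $N_{ab}^c$, admits maps (2.2) satisfying (2.4), with $n_a=4\sum_{b,c}N_{ab}^c$ for $a\ne0$. It is therefore the representation category of an algebra with associator (1.1) and an antipode as in Lemma 1.*

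*Proof.* Let $m$ be the number of simple objects and $\mathcal D=M_2^{\oplus m}$. The action of $\mathcal C$ on itself gives a tensor functor $W$ into $\mathcal D$-bimodules [8]. It satisfies $W(0)=\mathcal D$ and $\dim W(a)=4\sum_{b,c}N_{ab}^c$.

Choose $Q\in M_2$ with ${\rm tr}\,Q=\det Q=1/m$, so that ${\rm tr}\,Q^{-1}=1$. With matrix units $e_k^{ij}$ of $\mathcal D$, put

$$\phi(\oplus_k x_k)=\sum_k{\rm tr}(Qx_k),\qquad \sum_\alpha y_\alpha\otimes y^\alpha=\sum_{k,i,j}e_k^{ij}Q^{-1}\otimes e_k^{ji}.$$

Direct computation gives

$$\phi(1)=1,\qquad \sum y_\alpha y^\alpha=\sum\phi(y_\alpha)y^\alpha=\sum y_\alpha\phi(y^\alpha)=1,\qquad \sum xy_\alpha\otimes y^\alpha=\sum y_\alpha\otimes y^\alpha x .$$

Let $\tilde F$ be the quotient map from $W(X)\otimes W(Y)$ onto $W(X)\otimes_{\mathcal D}W(Y)=W(XY)$. Define $\tilde G(v\otimes_{\mathcal D}v')=\sum vy_\alpha\otimes y^\alpha v'$. Then $\tilde F\tilde G=1$, and evaluation on elementary tensors gives

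$$(1\otimes\tilde F_{Y,Z})(\tilde G_{X,Y}\otimes1)=\tilde G_{X,YZ}\tilde F_{XY,Z} \tag{2.11}$$

together with its mirror image.

Let $\Pi$ be the natural idempotent on $W$ which is the identity on $W(a)$ for $a\neq0$ and is $x\mapsto\phi(x)1$ on $W(0)$. The identities for $\phi$ give

$$\tilde F(\Pi\otimes1)\tilde G=1=\tilde F(1\otimes\Pi)\tilde G .$$

Set $V=\Pi W$, $F=\Pi\tilde F$ and $G=(\Pi\otimes\Pi)\tilde G$, restricted to $V$. Then $V_0=\mathbf C1$, and (2.2) holds with the required normalization. For $a,b,c\ne0$, equation (2.11) gives

$$F^RG^L=\Pi\,\big[\tilde F_{a,bc}(1\otimes\Pi)\tilde G_{a,bc}\big]\big[\tilde F_{ab,c}(\Pi\otimes1)\tilde G_{ab,c}\big]=1 .$$

The mirror argument gives $F^LG^R=1$. ∎

### 2.6. Obstructions and the Ising model

Condition (1.1) cannot be strengthened to $P_L=P_R$ unless all dimensions are integers. To see this, apply the map $x\otimes y\otimes z\mapsto x\otimes yS(z)$. It sends $P_R$ to $\mathbf 1\otimes\mathbf 1$, and it sends $P_L$ into $\Delta(\mathbf 1)(H\otimes H)$. So $P_L=P_R$ forces $\Delta$ to be unital. Then $a\mapsto n_a$ is a positive character of the fusion ring, and $d_a=n_a$.

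If $\Delta$ were a $^*$-homomorphism, $P_L$ and $P_R$ would be orthogonal projections, and property 2 would make them equal. This recovers the obstruction found in [9], and explains the form of property 1.

We now label the Ising sectors $0,1,2$ as in [3], with weights $0,\frac12,\frac1{16}$.

**Proposition.** *For the Ising category with $n_1=1$, the smallest $n_2$ for which (2.4) has a solution is $4$. Thus no twist of $M_1\oplus M_1\oplus M_2$ satisfies (1.1), whereas $M_1\oplus M_1\oplus M_4$ carries such a structure.*

*Proof.* In the standard basis [16], the nontrivial fusing matrices are as follows, with $i,j\in\{0,1\}$ and $\tau=\pm2^{-1/2}$:

- $-1$ for the triple $(1,2,1)$;
- $(-1)^j$ for $(2,1,2)$ with total charge $j$;
- $\tau(-1)^{ij}$ for $(2,2,2)$ with intermediate charges $i,j$.

Identify $V_1$ with $\mathbf C$. Then $L=F_{1,2}$ and $L'=F_{2,1}$ are invertible operators on $V_2$, with inverses $G_{1,2}$ and $G_{2,1}$. The components $g_j$ of $G_{2,2}$ and $f_j$ of $F_{2,2}$ are matrices, and $FG=1$ says ${\rm tr}(f_i^tg_j)=\delta_{ij}$.

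The triple $(1,2,1)$ gives $LL'=-L'L$, so $n_2$ is even. The triple $(2,2,2)$ gives

$$L'^{\,j}g_if_jL^{-i}=\tau(-1)^{ij}=L^i(f_ig_j)^tL'^{-j}. \tag{2.12}$$

Put $g=g_0$, so that $f_0=\tau g^{-1}$. Computing $g_1$ and $f_1$ from each side of (2.12) gives

$$Lg=gL'^{\,t},\qquad L'g=gL^t. \tag{2.13}$$

Hence $M=g(g^t)^{-1}$ commutes with $L$ and $L'$. Also ${\rm tr}\,M=1/\tau=\pm\sqrt2$. If $n_2=2$, then $L$ and $L'$ generate $M_2$, so $M$ is a scalar. The equation $g=Mg^t$ then forces $M=\pm1$, which contradicts the value of the trace.

For $n_2=4$, use Pauli matrices and take

$$L=\sigma_x\otimes1,\qquad L'=\sigma_z\otimes1,\qquad g=(\sigma_x+\sigma_z)\otimes\begin{pmatrix}0&\lambda\\1&0\end{pmatrix},\qquad \lambda+\lambda^{-1}=\frac1{2\tau}.$$

Put $g_j=L^jg$, $f_j=\tau g^{-1}L'^{\,j}$ and $F_{1,1}=G_{1,1}=1$. Then (2.13) and (2.12) hold, and ${\rm tr}(f_i^tg_j)=\tau\,{\rm tr}(L^{i+j}M)=\delta_{ij}$.

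The triples containing the label $2$ once require $L^2=L'^2=1$ and $LL'=-L'L$, which hold. Those containing it twice follow from

$$(L\otimes1)g_j=(1\otimes L')g_j=g_{1-j},\qquad (L'\otimes L)g_j=(-1)^jg_j,$$

which are consequences of (2.13). ∎

## 3. The field algebra

### 3.1. Realization of the symmetry algebra

Consider a completely rational conformal net on the vacuum Hilbert space $\mathcal H_0$, restricted to the real line. Its quasilocal algebra $\mathcal A$ is simple, being an inductive limit of type III factors on a separable space. Its localized transportable endomorphisms $\rho_X$ of finite index form a unitary modular category $\mathcal C$, with intertwiners in $\mathcal A$ [17]. The statistics phases are $\omega_a=e^{2\pi ih_a}$, where $h_a$ are the conformal weights [18].

Let $H$ be given by Theorem 1. We adapt the field construction of [4] to it. Put

$$\mathcal H=\bigoplus_aV_a\otimes\mathcal H_0,\qquad \pi(A)=\bigoplus_a1\otimes\rho_{\bar a}(A),\qquad U(x)=\bigoplus_ax_a\otimes1 .$$

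Multiplets of fields will be written as operators $\Psi_X:V(X)\otimes\mathcal H\to\mathcal H$, with components $\Psi_X(v)$. The last leg of an element of $H\otimes H$ or $H^{\otimes3}$ acts on $\mathcal H$ through $U$. We abbreviate $\Psi_X(1\otimes\Psi_Y)$ to $\Psi_X\Psi_Y$.

**Theorem 3.** *There are multiplets $\Psi_X$ and $\bar\Psi_X:\mathcal H\to V(X)\otimes\mathcal H$ with the following properties.*

1. *The fields, $\pi(\mathcal A)$ and $U(H)$ generate a simple $C^*$-algebra $\mathcal F$, which acts irreducibly on $\mathcal H$.*
2. *$\pi(\mathcal A)'=U(H)$, and $\pi(\mathcal A)''$ is the set of invariants of the adjoint action $O\mapsto U(x^{(1)})\,O\,U(S(x^{(2)}))$ on $\mathcal B(\mathcal H)$.*
3. *The fields are covariant, implement the sectors, and obey generalized Cuntz relations:*
$$U(x)\Psi_X=\Psi_X\Delta(x),\qquad \Psi_X(v)\pi(A)=\pi(\rho_X(A))\Psi_X(v),$$
$$\Psi_X\bar\Psi_X=1,\qquad\bar\Psi_X\Psi_X=\Delta(\mathbf 1),\qquad\Psi_X^*\Psi_X=\Omega .$$
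4. *After truncation by $P_L$, the product and exchange relations have numerical coefficients:*
$$\Psi_X\Psi_YP_L=\Psi_{XY}(F_{X,Y}\otimes1),\qquad \pi(\varepsilon_{X,Y})\,\Psi_X\Psi_YP_L=\Psi_Y\Psi_X(\Sigma R\otimes1)P_L .$$
*The truncation loses no information, since $\Psi_X\Psi_YP_LP_R=\Psi_X\Psi_Y$.*

For disjoint localization intervals in the appropriate order, $\varepsilon_{X,Y}=1$. The exchange relation is then a local braid relation with matrix $R$. Properties 1–3 extend the three statements proved for the Ising model in [3]. Property 4 is where (1.1) is used; in [4] the corresponding relations contain the associator.

*Proof of property 2.* The $\rho_a$ are irreducible and inequivalent, so $\pi(\mathcal A)'=U(H)$. By (2.5), the bijection $O\mapsto(O\otimes1)k_b$ from ${\rm Hom}(V_b,V_a)$ to $V_a\otimes V_{\bar b}$ turns the adjoint action into $\Delta$. The invariant vectors form the range of $\Delta(e_0)$. This range is zero for $a\ne b$ and is $\mathbf Ck_a$ for $a=b$. The invariants in $\mathcal B(\mathcal H)$ are therefore $\bigoplus_a1\otimes\mathcal B(\mathcal H_0)=\pi(\mathcal A)''$.

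### 3.2. Covariant multiplet fields

For $T:c\to Xb$ define

$$\tilde T=d_b\,(1_{\bar cX}\otimes C_b^*)(1_{\bar c}\otimes T\otimes1_{\bar b})(\bar C_c\otimes1_{\bar b}):\ \bar b\to\bar cX .$$

By Frobenius reciprocity [19], $T\mapsto\tilde T$ is a unitary map between the two intertwiner spaces. Fix $c$, and let $b$ and $T$ run through the labels and orthonormal bases. The operators $\tilde T$ are then isometries on $\mathcal H_0$ whose ranges are orthogonal and span $\mathcal H_0$. Hence

$$Z_X:\bigoplus_bV(Xb)\otimes\mathcal H_0\to\mathcal H,\qquad (T\otimes v)\otimes\xi\mapsto v\otimes\tilde T\xi\qquad(v\in V_c)$$

is unitary. Define

$$\Psi_X=Z_X\bigoplus_b(F_{X,b}\otimes1),\qquad \bar\Psi_X=\bigoplus_b(G_{X,b}\otimes1)\,Z_X^* .$$

*Proof of property 3.* Covariance follows from $x_{Xb}F=F\Delta(x)$. The relation with the observables follows from $\tilde T\rho_{\bar b}(A)=\rho_{\bar c}\rho_X(A)\tilde T$. The Cuntz relations follow from $FG=1$, $GF=\Delta(\mathbf 1)$ and $F^*F=\Omega$.

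The twisted fields $\Psi^0_X=\Psi_XJ^{-1}$ are covariant under the RHA of Section 2.4. They satisfy $\Psi^{0*}_X\Psi^0_X=\Delta_0(\mathbf 1)$, which is the form of the Cuntz relations used in [3].

*Proof of property 1.* All the generators lie in $M_m(\mathcal A)$, where $m=\sum_an_a$. The operator $\pi(A)\Psi_a(v)U(e_0)$ maps $\xi\in V_0\otimes\mathcal H_0$ to $v\otimes\rho_{\bar a}(A)\bar C_a\xi$, and vanishes on the other sectors. Given $A'\in\mathcal A$, take $A=d_aC_a^*\rho_a(A')$. Then (2.8), applied to $\bar a$, gives $\rho_{\bar a}(A)\bar C_a=A'$.

So $\mathcal F$ contains a full column of $M_m(\mathcal A)$. It therefore equals $M_m(\mathcal A)$, which is simple and irreducible.

*Proof of property 4.* Let $T:c\to Xb$, $T':b\to Ye$ and $t:X\to X'$. The zigzag identity (2.8) and the definition of $\tilde T$ give

$$\big((1_X\otimes T')T\big)^{\sim}=\tilde T\tilde T',\qquad \big((t\otimes1)T\big)^\sim=\rho_{\bar c}(t)\tilde T .$$

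Consequently

$$\Psi_X\Psi_Y=Z_{XY}F^R,\qquad \Psi_{XY}(F_{X,Y}\otimes1)=Z_{XY}F^L,\qquad \pi(t)Z_X=Z_{X'}V(t\otimes1).$$

By (2.4), $F^RP_L=F^L$ and $F^LP_R=F^R$. This proves the product relation and the statement about truncation. Finally, $(\Sigma R\otimes1)P_L=G^LV(\varepsilon_{X,Y}\otimes1)F^L$. Using (2.4) once more,

$$\Psi_Y\Psi_X(\Sigma R\otimes1)P_L=Z_{YX}V(\varepsilon_{X,Y}\otimes1)F^L=\pi(\varepsilon_{X,Y})\Psi_X\Psi_YP_L .\qquad∎$$

## 4. Discussion and outlook

The axioms abstracted in [9] from quantum groups at roots of unity turn out to place no restriction on a rational theory. Every unitary braided fusion category has a symmetry algebra satisfying them. For a completely rational net, this algebra is a global symmetry algebra in the sense of [3].

The axioms do not, however, single out one algebra. For each nontrivial category, Theorem 1 gives algebras of infinitely many dimensions. A uniqueness theorem of Doplicher–Roberts type would therefore need a further condition. We have not optimized $n$, and for WZW models the algebras of [9] have the advantage of being natural quotients of $U_q(\mathfrak g)$.

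Minimality is one possible further condition. The Proposition determines the smallest Ising algebra satisfying (1.1) when the fermionic sector has multiplicity one. We do not know the smallest dimensions in general, nor whether the construction extends to theories with infinitely many sectors.
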